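# Program Logics for Higher-Order Procedures with a First-Order Oracle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clarke proved in 1979 that Algol-like languages with procedure parameters and global variables have no Hoare logic for partial correctness that is sound and complete in the sense of Cook. He later asked whether such languages have good axioms for total correctness, and whether Lipton's existence theorem for Hoare logics can be realised by syntax-directed rules. We answer both questions affirmatively for a deterministic higher-order language with local state and for its decidable sublanguages. One set of rules serves for both answers, and the oracle is only ever asked first-order questions about the data. The proofs use characteristic formulae in the style of Berger and Tratt.

## 1. Introduction

A Hoare logic divides verification in two: rules that follow the syntax of programs deal with control, and an oracle deals with data. The logic is *relatively complete* in the sense of Cook [8] if it derives every true assertion whenever the data structure is expressive and the oracle supplies its first-order theory.

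Clarke [5] proved that no sound logic for partial correctness has this property once a language combines procedure parameters, recursion, static scope, global variables and internal procedures. Such a logic would decide the halting problem on finite data structures, and for this language that problem is undecidable.

***The characterisation problem.*** Lipton [15] and Clarke, German and Halpern [7] showed that this is the only obstacle. For a wide class of languages, the true partial correctness assertions can be enumerated from the oracle exactly when halting on finite structures is decidable. Total correctness assertions can be enumerated even when it is not [7]. These results assume that the data elements can be named, an assumption that Grabowski [11] removed for partial correctness.

All these theorems yield search procedures on whole programs, not proof rules. Clarke [6] therefore left two questions.

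- **Q1.** Do the languages ruled out by [5] have syntax-directed, relatively complete logics for *total* correctness?
- **Q2.** When halting on finite structures is decidable, is there a relatively complete logic for partial correctness that is *syntax-directed*?

To our knowledge both have remained open. Work on Q2 has concentrated on languages without global variables, notably Clarke's L4 [9, 10, 18]. Modern logics for higher-order state [4, 12, 13] are syntax-directed, but their completeness is relative to truth in an assertion language that itself speaks about the behaviour of procedures. That oracle is much stronger than Cook's.

The questions come without a formal definition of "syntax-directed". We require the following.

- There is one rule per construct, with premises about its immediate subprograms, and a rule of consequence.
- Assertions contain no program text.
- Proofs are finite and can be checked with an oracle for the first-order theory of the data.

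As in the logic of German, Clarke and Halpern for L4 [10], intermediate assertions may be richer than first-order formulae about data. All reasoning about them must be done by the logic itself.

***Contributions.*** Our method comes from Berger and Tratt [3], who build on Honda, Berger and Yoshida [12]. They compute, by induction on a program, a pair of formulae describing its termination and its result. Recursion contributes only a fixed-point property, and completeness reduces to one use of the rule of consequence. In [3] the side condition of that last step is justified semantically. We show that it can be *proved in first-order logic from facts about the data*. The reason is that the pair tracks the execution of the program in every model of a few store axioms, however procedures are interpreted. This gives the following results.

- We give a logic for total correctness that is sound and relatively complete over all expressive structures whose elements have names, finite or infinite. It covers all five of Clarke's features together. This answers Q1.
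- We show that the same rules are relatively complete for partial correctness, for the whole language, over every expressive structure that is not uniformly locally finite.
- We prove that a decidable sublanguage has a decidable halting problem on finite structures if and only if these rules, with one additional true $\Pi_1$ sentence of arithmetic, are relatively complete for it over all expressive structures. This answers Q2.

## 2. The language

### 2.1 Syntax and semantics

Fix a finite first-order signature $\Sigma$ with at least one constant. An *interpretation* $I$ is a $\Sigma$-structure, and its elements are called *data*. Let $f$ range over function symbols, and $R$ over relation symbols and equality. Terms are untyped:

$$
\begin{aligned}
M,N ::={}& x \mid \mu g.\lambda x.M \mid f(\tilde x) \mid \mathtt{ref}\,x \mid\ !x \mid x:=y\\
\mid{}& x\,y \mid \mathtt{let}\ x=M\ \mathtt{in}\ N \mid \mathtt{if}\ R(\tilde x)\ \mathtt{then}\ M\ \mathtt{else}\ N .
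\end{aligned}
$$

We call the six forms on the first line *basic*. Bound variables are kept distinct from each other and from free ones.

There are four disjoint kinds of *values*: data, locations $\ell_1,\ell_2,\dots$, closures and natural numbers. A closure is an abstraction whose free variables have been replaced by values. Programs have no operations on numbers, which are present only for use in assertions. A *map* is a finite partial function from values to values. Maps serve as stores.

The relation $(M,s)\Downarrow_k(v,s')$ says that $M$, started in store $s$, returns $v$ and store $s'$, with calls nested at most $k$ deep. It is defined inductively.

- A value returns itself, and $f(\tilde d)$ returns $f^I(\tilde d)$ when $\tilde d$ are data.
- $\mathtt{ref}\,v$ returns the first location $\ell$ outside the domain of $s$, with store $s[\ell\mapsto v]$.
- For a location $\ell$ in the domain of $s$, the term $!\ell$ returns $s(\ell)$, and $\ell:=v$ returns $v$ with store $s[\ell\mapsto v]$.
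- A $\mathtt{let}$ evaluates its parts in order. A conditional on data evaluates the selected branch. Both keep the bound $k$.
- If $v=\mu g.\lambda x.M$ and $(M[v/g,w/x],s)\Downarrow_j(u,s')$ for some $j<k$, then $(v\,w,s)\Downarrow_k(u,s')$.

In all other cases evaluation is stuck. Evaluation is deterministic and monotone in $k$.

Algol-like languages translate into this one construct by construct. Variables become locations, blocks become allocations, procedures become abstractions, and name parameters become thunks. Rules for our language thus induce rules for Clarke's.

### 2.2 Correctness assertions

A *program* is a term $M$ together with a list $\tilde l=l_1,\dots,l_p$ of *global variables* that includes its free variables. Start $M[\tilde\ell/\tilde l]$ in the store that holds data $d_i$ at $\ell_i$. We write $\tilde d\to_M\tilde e$ if it terminates with data $e_i$ at $\ell_i$ for each $i$, and then say that $M$ *halts* on $\tilde d$.

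Let $\varphi$ and $\psi$ be $\Sigma$-formulae in the variables $z_1,\dots,z_p$.

- The partial correctness assertion $\{\varphi\}M\{\psi\}$ is true if $\varphi(\tilde d)$ and $\tilde d\to_M\tilde e$ imply $\psi(\tilde e)$.
- The total correctness assertion $\langle\varphi\rangle M\langle\psi\rangle$ is true if, in addition, $M$ halts on every $\tilde d$ that satisfies $\varphi$.

Global variables that do not occur in $M$ act as auxiliary variables. An interpretation is

- *expressive* if every relation $\to_M$ is first-order definable in it;
- *Herbrand* if every element is the value of a closed term;
- *uniformly locally finite* if, for each $q$, the substructures generated by $q$ elements have bounded finite size.

Finite interpretations are expressive, because $\to_M$ is invariant under automorphisms.

## 3. A logic for general correctness

### 3.1 Assertions and their models

Assertions are first-order formulae with two sorts, values and maps. Besides $\Sigma$ they may use:

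- the predicates $\mathsf{Data},\mathsf{Loc},\mathsf{Fun},\mathsf{Nat}$ for the four kinds of values;
- arithmetic symbols, distinct from those of $\Sigma$;
- lookup $s(x)$, update $s[x\mapsto y]$, and domain membership $x\in s$;
- an evaluation predicate $\mathsf{Ev}(k,x,y,s,u,s')$.

In the *standard model* over $I$, the last predicate means $(x\,y,s)\Downarrow_k(u,s')$. Operations take a fixed default value where they would be undefined. The variables $j,k$ range over $\mathsf{Nat}$, and quantifiers in $\Sigma$-formulae are relativised to $\mathsf{Data}$. We abbreviate

$$
x\bullet y\Downarrow_s\ \equiv\ \exists k\,u\,s'.\,\mathsf{Ev}(k,x,y,s,u,s'),
\qquad
\mathsf{Cell}(x)\ \equiv\ \mathsf{Loc}(x)\wedge x\in s .
$$

Judgements have the form $[A]\,M\,[B]$ and express general correctness [14]. Both formulae may mention the initial store $s$. The formula $B$ may also mention the depth $k$, the result $u$ and the final store $s'$. We indicate substitution for these variables by writing $A(s)$ and $B(k,s,u,s')$.

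The judgement is *valid* over $I$ if two conditions hold under every assignment:

1. $A$ implies that $M$ terminates from $s$.
2. $(M,s)\Downarrow_k(u,s')$ implies $B$.

Let $\mathsf{Init}$ say that the $l_i$ are distinct, that $\mathsf{Cell}(l_i)$ and $\mathsf{Data}(s(l_i))$ hold for all $i$, and that $\varphi(s(\tilde l))$ holds. Let $\mathsf{Out}$ say that all $s'(l_i)$ are data. The assertions of Section 2.2 are represented as follows:

$$
\begin{aligned}
\langle\varphi\rangle M\langle\psi\rangle&\quad\text{by}\quad[\mathsf{Init}]\ M\ [\mathsf{Init}\supset\mathsf{Out}\wedge\psi(s'(\tilde l))],\\
\{\varphi\}M\{\psi\}&\quad\text{by}\quad[\mathsf F]\ M\ [\mathsf{Init}\wedge\mathsf{Out}\supset\psi(s'(\tilde l))].
\end{aligned}
$$

### 3.2 Axioms and rules

***Axioms.*** The theory **Base** says that $\mathsf{Data}$, $\mathsf{Loc}$ and $\mathsf{Fun}$ are pairwise disjoint, that $\mathsf{Data}$ is closed under the operations of $\Sigma$, and that

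$$
x\in s[x\mapsto y],\qquad s[x\mapsto y](x)=y,
$$
$$
z\ne x\ \supset\ (z\in s[x\mapsto y]\leftrightarrow z\in s)\ \wedge\ s[x\mapsto y](z)=s(z).
$$

The schema **Gen** is structural induction on data. For each assertion $C(x)$, possibly with parameters, it says that if the data satisfying $C$ are closed under all operations of $\Sigma$, constants included, then all data satisfy $C$.

The theory **PA** consists of Peano's axioms for $\mathsf{Nat}$, with induction for all assertions. Finally, $\mathrm{Th}(I)$ is the set of $\Sigma$-sentences true in $I$. Note that no axiom says anything specific about $\mathsf{Ev}$.

***Rules.*** Five basic forms and application have rules without premises:

| $A$ | term | $B$ |
|---|---|---|
| $\mathsf T$ | $x$ | $u=x\wedge s'=s$ |
| $\mathsf{Data}(\tilde x)$ | $f(\tilde x)$ | $\mathsf{Data}(\tilde x)\wedge u=f(\tilde x)\wedge s'=s$ |
| $\mathsf T$ | $\mathtt{ref}\,x$ | $\mathsf{Loc}(u)\wedge u\notin s\wedge s'=s[u\mapsto x]$ |
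| $\mathsf{Cell}(x)$ | $!x$ | $\mathsf{Cell}(x)\wedge u=s(x)\wedge s'=s$ |
| $\mathsf{Cell}(x)$ | $x:=y$ | $\mathsf{Cell}(x)\wedge u=y\wedge s'=s[x\mapsto y]$ |
| $x\bullet y\Downarrow_s$ | $x\,y$ | $\mathsf{Fun}(x)\wedge\mathsf{Ev}(k,x,y,s,u,s')$ |

The rule for abstraction is

$$
\frac{[A]\ M\ [B]}{[\mathsf T]\ \mu g.\lambda x.M\ [s'=s\wedge\Phi(u)]}\ \text{(Rec)}
$$

where $\Phi(g)$ is the conjunction of $\mathsf{Fun}(g)$ with

$$
\forall x\,s.\,(A\supset g\bullet x\Downarrow_s)
\quad\text{and}\quad
\forall x\,s\,k\,u\,s'.\,\big(\mathsf{Ev}(k,g,x,s,u,s')\supset\exists j<k.\,B(j,s,u,s')\big).
$$

As in [3, 12], this rule has neither a variant nor an induction hypothesis. It only identifies the recursion variable with the result. The bound $j<k$ is a step index [2], and is needed only for partial correctness.

The next two rules have premises $[A_1]\,M\,[B_1]$ and $[A_2]\,N\,[B_2]$. In (Let), $t$ is fresh and $x$ is not free in $B_1$.

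$$
\begin{array}{ll}
\text{(Let)}&[A_1\wedge\forall k\,x\,t.\,(B_1(k,s,x,t)\supset A_2(t))]\\
&\qquad\mathtt{let}\ x=M\ \mathtt{in}\ N\\
&[\exists x\,t.\,B_1(k,s,x,t)\wedge B_2(k,t,u,s')]\\[2mm]
\text{(If)}&[\mathsf{Data}(\tilde x)\wedge(R(\tilde x)\supset A_1)\wedge(\neg R(\tilde x)\supset A_2)]\\
&\qquad\mathtt{if}\ R(\tilde x)\ \mathtt{then}\ M\ \mathtt{else}\ N\\
&[\mathsf{Data}(\tilde x)\wedge(R(\tilde x)\supset B_1)\wedge(\neg R(\tilde x)\supset B_2)]
\end{array}
$$

Given a theory $T$, the rule (Conseq) infers $[A]\,M\,[B]$ from $[A']\,M\,[B']$ together with first-order proofs from $T$ of $A\supset A'$ and $\mathsf{Nat}(k)\wedge B'\supset B$. We write $T\vdash$ for derivability.

### 3.3 Soundness

**Theorem 3.1.** *If $T$ is true in the standard model over $I$, then every judgement derivable from $T$ is valid over $I$. The theories* Base*,* PA *and $\mathrm{Th}(I)$ are always true there, and* Gen *is true when $I$ is Herbrand.*

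*Proof.* The axioms hold by construction. For the rules we use induction on derivations. The table and (If) restate the evaluation clauses, and (Conseq) is immediate.

For (Let), $A_1$ gives an evaluation of $M$. Its outcome satisfies $B_1$ and hence $A_2$, so $N$ terminates too, and we take the larger depth. Conversely, an evaluation of the $\mathtt{let}$ supplies witnesses $x,t$ for the postcondition.

For (Rec), let $v$ be the closure. Apply the premise with $g$ denoting $v$ and with $x,s$ arbitrary. By the clause for application, the two conditions for validity give the two quantified conjuncts of $\Phi(v)$. ∎

Validity of a representing judgement implies truth of the assertion it represents: instantiate it with the initial store of Section 2.2.

For total correctness, some restriction on $I$ is unavoidable [1]. A countdown loop terminates in $\mathbb N$ but not in a nonstandard elementary extension, although both have the same oracle. We use the Herbrand restriction of [7].

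## 4. A reasoning example

Take $\mathbb N$ with zero, successor, predecessor $P$, a zero test $Z$, and $\le$. Applying Gen to $\forall y\le x.\,C(y)$ yields ordinary induction. The following procedure, written with obvious abbreviations, uses all five of Clarke's features:

$$
\begin{aligned}
\mu g.\lambda q.\ &\mathtt{let}\ x=\,!l\ \mathtt{in}\ \mathtt{let}\ c=\mathtt{ref}\,x\ \mathtt{in}\\
&\mathtt{if}\ Z(x)\ \mathtt{then}\ q\,x\ \mathtt{else}\ \big(l:=P(x);\ \mathtt{let}\ r=\lambda w.\,q\,(!c)\ \mathtt{in}\ g\,r\big).
\end{aligned}
$$

Write $s\sqsubseteq t$ if $t$ contains every entry of $s$ except possibly the one at $l$. Let $\mathsf{Safe}(q,s)$ say that $q\bullet y\Downarrow_t$ for all data $y$ and all $t\sqsupseteq s$. From $\Phi(g)$ we prove, by induction on the datum $x$,

$$
\forall q\,s.\ \mathsf{Cell}(l)\wedge s(l)=x\wedge\mathsf{Safe}(q,s)\ \supset\ g\bullet q\Downarrow_s .
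$$

By $\Phi(g)$ it suffices to establish the termination condition of the body. Let $c\notin s$ be a location.

If $Z(x)$ holds, we need $q\bullet x\Downarrow_{s[c\mapsto x]}$, which follows from $\mathsf{Safe}(q,s)$.

Otherwise put $t=s[c\mapsto x][l\mapsto P(x)]$. Every $t'\sqsupseteq t$ holds $x$ at $c$ and satisfies $t'\sqsupseteq s$. So any $r$ that satisfies the formula $\Phi$ of the inner abstraction satisfies $\mathsf{Safe}(r,t)$. The induction hypothesis gives $g\bullet r\Downarrow_t$, as required.

## 5. Completeness

We now answer Q1 and Q2. The *finite halting problem* of a class $\mathcal L$ of programs asks, given $M\in\mathcal L$, a finite interpretation and an input, whether $M$ halts.

**Theorem 5.1.**

1. *(Absolute completeness.) If $\langle\varphi\rangle M\langle\psi\rangle$ is true in every model of a $\Sigma$-theory $T$, then it is derivable from $\mathrm{Base}+T$.*
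2. *(Total correctness.) If $I$ is expressive and Herbrand, then every total correctness assertion true in $I$ is derivable from $\mathrm{Base}+\mathrm{Gen}+\mathrm{Th}(I)$.*
3. *(Partial correctness.) If $I$ is expressive and not uniformly locally finite, then every partial correctness assertion true in $I$ is derivable from $\mathrm{Base}+\mathrm{PA}+\mathrm{Th}(I)$.*
4. *(Characterisation.) For a decidable class $\mathcal L$ of programs, the following are equivalent.*
   - *(a) The finite halting problem of $\mathcal L$ is decidable.*
   - *(b) There is a true $\Pi_1$ sentence $\pi$ of arithmetic such that, for every expressive $I$, the theory $\mathrm{Base}+\mathrm{PA}+\pi+\mathrm{Th}(I)$ derives all true partial correctness assertions about programs in $\mathcal L$.*
   - *(c) Some procedure with an oracle for $\mathrm{Th}(I)$ enumerates, for every expressive $I$, exactly the true partial correctness assertions about programs in $\mathcal L$.*

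Part 2 uses no arithmetic axioms and no decidability assumption.

***Proof strategy.*** We proceed in four steps.

1. We reduce derivability to a property of characteristic formulae in arbitrary models.
2. We describe executions by a machine that can be coded in arithmetic.
3. We show that characteristic formulae track this machine in every model of Base.
4. We use the oracle to supply the relevant facts about the machine.

### 5.1 Characteristic formulae

Applying the rules without (Conseq) assigns to each term $N$ a *characteristic pair* $(A_N,B_N)$, and to each abstraction $N$ a formula $\Phi_N$. Apart from the distinguished variables, their free variables are free in $N$. In particular, $\Phi_N$ does not depend on the current store.

By (Conseq) and Gödel's completeness theorem, a total correctness assertion is derivable from $T$ if every model of $T$ satisfies

$$
\mathsf{Init}\ \supset\ A_M\wedge\big(B_M\supset\mathsf{Out}\wedge\psi(s'(\tilde l))\big).\tag{t}
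$$

Likewise, a partial correctness assertion is derivable if every model of $T$ satisfies

$$
\mathsf{Init}\wedge B_M\wedge\mathsf{Out}\ \supset\ \psi(s'(\tilde l)).\tag{p}
$$

In such a model $\mathsf{Ev}$ is an arbitrary relation, and neither data nor numbers need be standard.

### 5.2 A symbolic machine

Fix a program $M$. A *heap* $H$ is a finite list of objects. Each object has one of three forms:

- $\mathsf{dat}(t)$, for a $\Sigma$-term $t$ in the variables $z_1,\dots,z_p$;
- $\mathsf{cell}(i)$, for an index $i$ of $H$;
- $\mathsf{clo}(N,\rho)$, for an abstraction $N$ occurring in $M$, where $\rho$ sends the free variables of $N$ to earlier indices.

A *configuration* $(N,\rho,H)$ consists of a subterm $N$ of $M$, a heap $H$, and an environment $\rho$ sending the free variables of $N$ to indices of $H$. We define derivations of $(N,\rho,H)\to(i,H')$. In the table, "append" extends the heap and returns the new index.

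| $N$ | condition | outcome |
|---|---|---|
| $x$ | | $(\rho x,H)$ |
| abstraction | | append $\mathsf{clo}(N,\rho)$ |
| $f(\tilde x)$ | $H(\rho x_m)=\mathsf{dat}(t_m)$ for all $m$ | append $\mathsf{dat}(f(\tilde t))$ |
| $\mathtt{ref}\,x$ | | append $\mathsf{cell}(\rho x)$ |
| $!x$ | $H(\rho x)=\mathsf{cell}(i)$ | $(i,H)$ |
| $x:=y$ | $H(\rho x)$ is a cell | return $\rho y$ and replace that cell by $\mathsf{cell}(\rho y)$ |

The other three forms have subderivations.

- A $\mathtt{let}$ evaluates its first part, binds the variable to the returned index, and evaluates its second part in the returned heap.
- A conditional requires $H(\rho x_m)=\mathsf{dat}(t_m)$ for all $m$. It *records* a truth value for $R(\tilde t)$ and evaluates the corresponding branch.
- An application $x\,y$ requires $H(\rho x)=\mathsf{clo}(\mu g.\lambda w.N',\rho')$. It evaluates $N'$ in the environment $\rho'[g\mapsto\rho x,\,w\mapsto\rho y]$.

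The initial heap is $\mathsf{dat}(z_1),\dots,\mathsf{dat}(z_p),\mathsf{cell}(1),\dots,\mathsf{cell}(p)$, and the initial environment sends $l_i$ to $p+i$. A *run* is a derivation for $M$ from this configuration, at whose end each cell $p+i$ points to an object $\mathsf{dat}(t_i)$. The terms $\tilde t$ are its *output*. A derivation is *correct for* $\tilde d$ if all its recorded truth values are right when $\tilde z$ denotes $\tilde d$.

**Lemma 5.2.** *In any interpretation, $\tilde d\to_M\tilde e$ holds if and only if some run is correct for $\tilde d$ and its output has value $\tilde e$.*

*Proof.* Read $\mathsf{dat}(t)$ as the value of $t$, the $n$-th cell as $\ell_n$, and $\mathsf{clo}(N,\rho)$ as $N$ with the readings of $\rho$ substituted. Under this reading each machine clause, with a correct recorded value, is the corresponding clause of Section 2.1. Both directions follow by induction on derivations. ∎

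We code terms, heaps and derivations by numbers, so that parts have smaller codes than wholes. All syntactic notions are then primitive recursive, uniformly in $M$. Peano arithmetic proves that derivations decompose into and can be assembled from their immediate subderivations, and that heaps never get shorter.

### 5.3 Characteristic formulae track the machine

Let $\mathfrak M$ be a model of Base, let $J$ be the $\Sigma$-structure formed by its data, and let $\tilde d\in J^p$.

**Definition 5.3.** A *counting system* for $\tilde d$ consists of:

- a model $\mathcal N$ of Peano arithmetic;
- a function $\mathrm{val}:\mathcal N\to J$ with $\mathrm{val}(z_i)=d_i$ and $\mathrm{val}(f(\tilde t))=f(\mathrm{val}(\tilde t))$ for all terms coded in $\mathcal N$;
- a nonempty set of functions from $\mathcal N$ to the values of $\mathfrak M$, called *tables*, that is closed under changing one entry.

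Induction over $\mathcal N$ must hold for every property that is first-order definable, with parameters, from $\mathfrak M$ and these components.

Numbers that code no term are given the value of a fixed constant. Correctness of a derivation coded in $\mathcal N$ is understood through $\mathrm{val}$.

The *standard* system has $\mathcal N=\mathbb N$ and all functions as tables. When $\mathcal N$ is a definable set of values of $\mathfrak M$, the functions $n\mapsto m(n)$, for maps $m$, can serve as tables, by the update axioms.

If $\mathfrak M$ satisfies PA, this gives a system on $\mathsf{Nat}$, which we call the *internal* one. There we define $\mathrm{val}(t)=e$ to mean that some map $m$ obeys the equations for $\mathrm{val}$ at all numbers up to $t$ and has $m(t)=e$. Existence and uniqueness of $e$ follow by induction on $t$.

Fix a counting system. Given a table $\tau$ and an environment $\rho$, we read formulae *under $\tau\rho$* by letting each program variable $y$ denote $\tau(\rho y)$.

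**Definition 5.4.** A table $\tau$ and a map $s$ *match* a heap $H$ if the following hold for every index $i$ of $H$.

- If $H(i)=\mathsf{dat}(t)$, then $\tau(i)=\mathrm{val}(t)$.
- If $H(i)=\mathsf{cell}(i')$, then $\mathsf{Cell}(\tau(i))$ holds, $s(\tau(i))=\tau(i')$, and $\tau(i)$ differs from the table entry of every other cell.
- If $H(i)=\mathsf{clo}(N,\rho)$, then $\Phi_N(\tau(i))$ holds under $\tau\rho$.

With $\tau$ and $H$ given, a pair $(u,s')$ *realises* $(i,H')$ if there is a table $\tau'$ that agrees with $\tau$ on the indices of $H$, has $\tau'(i)=u$, and together with $s'$ matches $H'$.

These conditions are first-order, because $M$ has only finitely many subterms. By the disjointness axioms, the kind of $\tau(i)$ determines the form of $H(i)$ in a matched heap.

In the next three lemmas, $(N,\rho,H)$ is a configuration coded in $\mathcal N$, the pair $\tau,s$ matches $H$, and $A_N,B_N$ are read under $\tau\rho$.

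**Lemma 5.5.** *Let $N$ be basic. If the machine has a step from $(N,\rho,H)$, then $A_N$ holds. If $B_N(k,s,u,s')$ holds, then the machine has a step, and $(u,s')$ realises its unique outcome.*

*Proof.* The first claim follows from the first two matching conditions. For the second, consider each form. Whenever an object is appended, set the table entry at its index to $u$.

- For a variable there is nothing to change.
- For an abstraction, $B_N$ gives $\Phi_N(u)$, which is the condition on the new object.
- For $f(\tilde x)$, the arguments are data, so their objects have the form $\mathsf{dat}(t_m)$. Then $u=f(\mathrm{val}(\tilde t))=\mathrm{val}(f(\tilde t))$.
- For $\mathtt{ref}\,x$, we have $u\notin s$, so $u$ differs from all existing cells. The update axioms give the condition on the new cell and preserve the others.
- For $!x$, the value of $x$ is a location, so $H(\rho x)=\mathsf{cell}(i)$ for some $i$. Then $u=s(\tau(\rho x))=\tau(i)$.
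- For $x:=y$, again $H(\rho x)$ is a cell. Distinct cells have distinct table entries, so the update affects that cell alone.

The conditions on existing closures persist, since they mention neither the current store nor new indices. ∎

**Lemma 5.6.** *Suppose that $\mathcal N$ contains a correct derivation of $(N,\rho,H)\to(i,H')$. Then $A_N$ holds, and $(u,s')$ realises $(i,H')$ whenever $B_N(k,s,u,s')$ holds.*

*Proof.* We use induction in $\mathcal N$ on the code of the derivation. The induction statement is the finite conjunction, over subterms $N$, of the claim for all $\rho,H,\tau,s$. It is first-order, so Definition 5.3 permits the induction. Basic forms are covered by Lemma 5.5.

*Conditional.* The arguments are data, and by correctness $R(\tilde x)$ has the recorded truth value. So $A_N$ and $B_N$ are equivalent to the formulae of the chosen branch, to which the hypothesis applies.

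*Let.* Let the parts be $N_1$ and $N_2$. The hypothesis for $N_1$ gives $A_{N_1}$. If $B_{N_1}(k,s,x,t)$ holds, it also gives a table $\tau_1$ such that $\tau_1,t$ match the intermediate heap. This table has $x$ at the returned index and leaves the meaning of the other variables unchanged. The hypothesis for $N_2$ now gives $A_{N_2}(t)$, which proves $A_N$. If $B_N$ holds, take its witnesses $x,t$ and apply the two hypotheses in turn.

*Application $x\,y$.* Here $H(\rho x)=\mathsf{clo}(N_0,\rho')$ with $N_0=\mu g.\lambda w.N'$, so $\Phi_{N_0}(\tau(\rho x))$ holds under $\tau\rho'$. Instantiate its variable $w$ with $\tau(\rho y)$. The occurrences of $A_{N'}$ and $B_{N'}$ in it are then read under exactly the environment in which the machine evaluates $N'$.

The hypothesis gives $A_{N'}$, and so $\Phi_{N_0}$ gives $x\bullet y\Downarrow_s$, which is $A_N$. If $B_N(k,s,u,s')$ holds, then $\Phi_{N_0}$ gives $B_{N'}(j,s,u,s')$ for some $j$, and the hypothesis shows that $(u,s')$ realises the outcome. ∎

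**Lemma 5.7.** *Let $\mathfrak M$ satisfy* PA*, and use the internal system. If $B_N(k,s,u,s')$ holds, then there is a correct derivation from $(N,\rho,H)$ whose outcome is realised by $(u,s')$.*

*Proof.* We use course-of-values induction on $k$ in $\mathfrak M$, for all subterms and matched configurations at once. For fixed $k$, we argue by an external induction on the subterm $N$. Basic forms are covered by Lemma 5.5.

For a conditional, $B_N$ says that the arguments are data, so their objects have the required form. Record the actual truth value of the test and apply the inner hypothesis to the selected branch.

For a $\mathtt{let}$, take the witnesses of $B_N$ and apply the inner hypothesis to the first part. Then apply it to the second part with the resulting table and heap, and combine the derivations.

For $x\,y$, the conjunct $\mathsf{Fun}(x)$ shows that $H(\rho x)$ is a closure object. Its formula $\Phi$ turns $\mathsf{Ev}(k,x,y,s,u,s')$ into the postcondition of the body at some $j<k$. The outer hypothesis gives a derivation for the body, and hence one for the call. ∎

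**Proposition 5.8.** *Suppose that $\mathsf{Init}$ holds in $\mathfrak M$, and put $\tilde d=s(\tilde l)$.*

1. *If some counting system for $\tilde d$ contains a correct run with output $\tilde t$, then $A_M$ holds, and $B_M$ implies $s'(\tilde l)=\mathrm{val}(\tilde t)$.*
2. *If $\mathfrak M$ satisfies* PA *and $B_M\wedge\mathsf{Out}$ holds, then the internal system contains a correct run whose output has value $s'(\tilde l)$.*

*Proof.* By $\mathsf{Init}$, a table with $\tau(i)=d_i$ and $\tau(p+i)=l_i$ matches the initial heap together with $s$. Apply Lemma 5.6 or Lemma 5.7, respectively. The final table $\tau'$ still has $\tau'(p+i)=l_i$. Hence $s'(l_i)$ is the table entry of the object to which cell $p+i$ finally points. In the second case $\mathsf{Out}$ forces these objects to be data objects, so the derivation is a run. ∎

### 5.4 Arithmetic in expressive interpretations

Expressiveness enters only through the next lemma, whose idea is due to Lipton [15]. Versions that assume expressiveness only for languages with ordinary recursive procedures are developed in [7, 11].

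**Lemma 5.9.** *Let $I$ be expressive and not uniformly locally finite. There are a definable set $X\subseteq I^{q+1}$ and a surjection $\mathrm{ix}:X\to\mathbb N$ under which equality, addition and multiplication pull back to definable relations. The relation "the term with code $\mathrm{ix}(n)$ has value $e$ at $\tilde d$" is definable too. If $I$ is infinite and Herbrand, we can take $X=I$ with $\mathrm{ix}$ bijective.*

*Proof.* Our language contains the untyped call-by-value $\lambda$-calculus, so it can simulate Turing machines. It can also evaluate a coded $\Sigma$-term at its input, and test atomic formulae. Hence any relation that is semi-decidable by a machine making such tests is the halting set of a program. By expressiveness it is definable.

Choose $q$ such that the substructures generated by $q$ elements have no finite bound on their size. List the substructure generated by $\tilde a$ without repetition, in order of least term codes. Let $X$ consist of the pairs $(\tilde a,b)$ such that $b$ occurs in this list, and let $\mathrm{ix}(\tilde a,b)$ be its position. Then $\mathrm{ix}$ is onto.

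A machine computes $\mathrm{ix}(\tilde a,b)$ by evaluating terms until $b$ appears. So $X$ and all the stated relations are semi-decidable. For an infinite Herbrand interpretation take $q=0$. ∎

In any $J$ elementarily equivalent to $I$, the same formulae define a model $\mathcal N_J$ of Peano arithmetic, and for each $\tilde d$ a function $\mathrm{val}_J$ obeying the equations of Definition 5.3. Statements about runs thereby become $\Sigma$-sentences, and transfer from $I$ to $J$.

### 5.5 Proof of Theorem 5.1

In each part, take a model $\mathfrak M$ of the stated theory, with data $J$. Take an assignment that satisfies $\mathsf{Init}$, and put $\tilde d=s(\tilde l)$. We verify (t) or (p).

***Part 1.*** The structure $J$ is a model of $T$, so the assertion is true in $J$. By Lemma 5.2 there is a standard run, correct for $\tilde d$, whose output satisfies $\psi$. Proposition 5.8(1), for the standard system, gives (t).

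***Part 2.*** If $I$ is finite, every model of $\mathrm{Th}(I)$ is isomorphic to $I$, and Part 1 applies.

Suppose that $I$ is infinite. By Lemma 5.9, $\mathcal N_J$ is a definable structure whose carrier is all of $J$. We claim that it satisfies induction for every assertion $C(n)$, including those that mention $\mathsf{Ev}$.

In $I$, let $h(x)$ be the least height of a closed term with value $x$, where constants have height zero. This function is definable by Lemma 5.9. The following first-order facts hold in $I$, and therefore in $J$:

- $h(c)=0$ for each constant $c$;
- $h(f(\tilde x))\le 1+\max_m h(x_m)$;
- $h$ is unbounded.

The last holds because $I$ is infinite and there are only finitely many closed terms of each height.

Assume $C(0)$ and $\forall n.\,C(n)\supset C(n+1)$. By the first two facts, the data $x$ satisfying $\forall n\le h(x).\,C(n)$ are closed under the operations of $\Sigma$. By Gen they include all data. The third fact now gives $\forall n.\,C(n)$, which proves the claim.

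Thus $\mathcal N_J$ and $\mathrm{val}_J$, with maps as tables, form a counting system. By Lemma 5.2, $I$ satisfies the sentence

> for every input satisfying $\varphi$, there is a correct run whose output satisfies $\psi$.

So does $J$, and Proposition 5.8(1) gives (t).

***Part 3.*** Assume $B_M\wedge\mathsf{Out}$. Proposition 5.8(2) gives a correct run $r$ in $\mathsf{Nat}$ whose output has value $s'(\tilde l)$. We move this run into $\mathcal N_J$.

Define $\iota:\mathsf{Nat}\to\mathcal N_J$ by $\iota(0)=0$ and $\iota(n+1)=\iota(n)+1$. This recursion is expressible in $\mathfrak M$, since $q+1$ maps can store tuples that represent $\iota(0),\dots,\iota(n)$. By induction in $\mathfrak M$, the function $\iota$ is well defined and total, and embeds $\mathsf{Nat}$ as an initial segment of $\mathcal N_J$, preserving addition and multiplication.

Primitive recursive functions are provably total and have $\Sigma_1$ graphs, so they commute with $\iota$. A further induction on $t$ gives $\mathrm{val}_J(\iota(t))=\mathrm{val}(t)$.

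Hence $\iota(r)$ is a run. Because the image of $\iota$ is an initial segment, every test recorded in $\iota(r)$ is the image of one recorded in $r$. So $\iota(r)$ is correct for $\tilde d$, and its output has value $s'(\tilde l)$. By Lemma 5.2, $I$ satisfies the sentence

> for every input satisfying $\varphi$, the output of every correct run satisfies $\psi$.

So does $J$, which gives (p).

***Part 4, (a) implies (b).*** Take an algorithm for the finite halting problem, and make it answer "yes" on programs outside $\mathcal L$. Let $\pi$ be the sentence

> for all $M$, all finite interpretations $F$, all inputs $\tilde d$ and all $r$: if the algorithm answers "no" on $(M,F,\tilde d)$, then $r$ is not a run of $M$ that is correct for $\tilde d$ in $F$.

This sentence is $\Pi_1$, and it is true by Lemma 5.2.

By Part 3 we may assume that $I$ is uniformly locally finite. Then there is a height $b$ such that, at every $p$-tuple, the values of the terms of height at most $b$ are closed under the operations. This is a first-order statement. So $\tilde d$ generates a finite substructure $F$ of $J$. Assume $B_M\wedge\mathsf{Out}$, and distinguish two cases.

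*Case 1: $M$ halts on $\tilde d$ in $F$.* Take a standard correct run, with output $\tilde t$. It records finitely many literals. By Lemma 5.2, every input in $I$ that satisfies $\varphi$ and these literals also satisfies $\psi(\tilde t)$. This is a $\Sigma$-sentence, so it holds in $J$. Proposition 5.8(1), for the standard system, shows that $s'(\tilde l)$ is the value of $\tilde t$ at $\tilde d$. This proves (p).

*Case 2: $M$ does not halt on $\tilde d$ in $F$.* The algorithm answers "no". This is a true $\Sigma_1$ sentence, so it holds in $\mathsf{Nat}$. By induction on $t$ in $\mathfrak M$, the element $\mathrm{val}(t)$ lies in $F$ and is the one computed from the finite operation tables of $F$. The run given by Proposition 5.8(2) is therefore correct for $\tilde d$ in $F$ in the arithmetical sense. This contradicts $\pi$, so the case cannot occur.

***Part 4, (b) implies (c).*** Enumerate the derivations, using the oracle to recognise the axioms in $\mathrm{Th}(I)$. By Theorem 3.1 only true assertions appear.

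***Part 4, (c) implies (a).*** This is Clarke's argument [5]. A finite interpretation $F$ is expressive, and its theory is decidable uniformly in $F$. Given $\tilde d$, compute a formula $\varphi$ that defines its orbit under the automorphisms of $F$. Then $\{\varphi\}M\{\mathsf F\}$ is true exactly when $M$ does not halt on $\tilde d$. So non-halting is semi-decidable. Halting is semi-decidable too, and (a) follows. ∎

**Remark 5.10.** The additional axiom must depend on $\mathcal L$. A program that ignores its data and simulates a fixed Turing machine forms a one-element class with a decidable finite halting problem. A single sound effective logic that was complete for all these classes would enumerate the non-halting Turing machines.

## 6. Conclusion

One syntax-directed system of rules is relatively complete, with Cook's first-order oracle, for the total correctness of higher-order imperative programs. For partial correctness, Clarke's obstruction arises only on uniformly locally finite data. There it can be removed by one arithmetical axiom exactly when the finite halting problem is decidable.

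Several ingredients have predecessors. Evaluation formulae, characteristic pairs and the form of (Rec) come from [3, 12, 13], and Charguéraud [4] uses characteristic formulae for imperative programs. Proving termination from a first-order reading of recursion equations goes back to Manna and Pnueli [16]. Theorem 5.1(1) is a higher-order counterpart of the completeness theorem of Meyer and Mitchell [17] for termination assertions about recursive procedures. Tracking closures by arithmetical codes resembles the techniques of [10, 19]. What is added here is the simulation of Section 5.3 in arbitrary models, which allows the higher-order oracle to be replaced by Cook's.

The results have limits. The answer to Q2 covers sublanguages of our language, and languages that translate into it construct by construct. It says nothing about abstractly presented languages that lack such a translation, and we have not treated nondeterminism or concurrency. The axiom $\pi$ encodes a decision procedure, so for a particular language such as L4 the dedicated logic of [10] remains more informative. It would be useful to know for which natural languages $\pi$ can be dropped. Finally, our use of Gödel's theorem gives no bound on the size of derivations.
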